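\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Hardy-Cwikel-Lieb-Rozenblum inequalities]{Bound states of GJMS operators on hyperbolic spaces and asymptotically sharp Hardy-Cwikel-Lieb-Rozenblum inequalities on half spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yang proved that in dimension $n=2k+1$ the $k$-th order Hardy-Sobolev-Maz'ya inequality on the half space holds with the best Sobolev constant $S_{n,k}$. This determines the size of a potential needed to create one bound state. We show that the same constant governs any number of bound states: after the sharp Hardy term is subtracted, the number of negative eigenvalues of $(-\Delta)^k-V$ is at most $\kappa_kS_{n,k}^{-n/2k}\int V^{n/2k}$, where $\kappa_k\le3$ for all $k\ge2$ and $\kappa_k\to1$ as $k\to\infty$. The higher order Lieb-Thirring conjecture for the number of eigenvalues is therefore asymptotically true in these dimensions, with or without the Hardy term. For $n=2k+m$ with $m\ge3$ fixed, the corresponding factor tends to infinity. We also find the asymptotic values of all conformal eigenvalues of the GJMS operator of order $2k$ on $\mathbb{S}^{2k+1}$, uniformly in their index.
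\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k<n/2$ be an integer and let $\omega_n$ be the area of $\mathbb{S}^n$. The sharp Sobolev inequality of order $k$ is (see \cite{L2})
\begin{equation}\label{sob}
\int_{\R^n}|\nabla^ku|^2dx\ge S_{n,k}\|u\|_{\frac{2n}{n-2k}}^2,\qquad
S_{n,k}=\frac{\Gamma(\frac n2+k)}{\Gamma(\frac n2-k)}\,\omega_n^{2k/n}.
\end{equation}
On the half space $\R^n_+=\{x_1>0\}$, an inequality of this form survives the subtraction of the Hardy term $c_k\int u^2x_1^{-2k}dx$ with its best constant
\[
c_k=\prod_{j=1}^k\Big(j-\frac12\Big)^2 .
\]
This is due to Maz'ya \cite{M1} for $k=1$ and to Lu and Yang \cite{LY1} for $k\ge2$. When $n=2k+1$ the subtraction does not even change the constant. Benguria, Frank and Loss \cite{BFL} discovered this for $k=1$, and Lu and Yang \cite{LY2} proved it for every $k\ge2$:

\begin{theorem}[\cite{BFL,LY2}]\label{thLY}
Let $n=2k+1$. Then for $u\in C_0^\infty(\R^n_+)$,
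\[
\int_{\R^n_+}|\nabla^ku|^2dx-c_k\int_{\R^n_+}\frac{u^2}{x_1^{2k}}dx\ge S_{n,k}\Big(\int_{\R^n_+}|u|^{2n}dx\Big)^{1/n}.
\]
\end{theorem}

Throughout, $p=\frac n{2k}$. By H\"older's inequality, Theorem \ref{thLY} says that $(-\Delta)^k-c_kx_1^{-2k}-V$ can have a negative eigenvalue only if $\int V^p>S_{n,k}^p$. It is natural to ask whether each further eigenvalue costs the same amount.

For an operator $H$, let $N(H)$ be the supremum of the dimensions of the subspaces of $C_0^\infty$ on which its quadratic form is negative definite. Let $L_{n,k}$ and $L^+_{n,k}$ be the best constants such that, for all $V\ge0$,
\begin{align}
N\big((-\Delta)^k-V\big)&\le L_{n,k}\int_{\R^n}V^pdx,\label{clr}\\
N\big((-\Delta)^k-c_kx_1^{-2k}-V\big)&\le L^+_{n,k}\int_{\R^n_+}V^pdx.\label{hclr}
\end{align}
The first is the Cwikel-Lieb-Rozenblum inequality \cite{Cw,L1,Ro}. The sharpness of (\ref{sob}) and a translation of test functions give
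\begin{equation}\label{triv}
S_{n,k}^{-p}\le L_{n,k}\le L^+_{n,k}.
\end{equation}

For $k=1$, Lieb and Thirring \cite{LT} conjectured that the best constant in (\ref{clr}), and in its analogues for moments of eigenvalues, is the larger of the one-bound-state value and the semiclassical value. For positive moments there has been much recent progress. The one-bound-state value is now known to be optimal on the line in the conjectured range \cite{RS,OAI}, and in the plane for small exponents \cite{FI}. See also \cite{CDL} for high dimensions.

Less is known about the number of eigenvalues. Glaser, Grosse and Martin \cite{GGM} confirmed the conjecture for radial potentials in $\R^4$ and disproved it for $n\ge7$. The remaining conjecture is discussed in \cite{WL}. For generators of Markov semigroups, a Sobolev inequality implies the eigenvalue bound with a loss of at most $e^{p-1}$ (see \cite{LiY,LS,FLS}), and this gives (\ref{hclr}) for $k=1$ (see \cite{FL}). That principle does not apply to $(-\Delta)^k$ when $k\ge2$. The general bounds of \cite{Cw,HKRV} do apply in $\R^n$, but they multiply the semiclassical value by a factor which blows up as $p\to1$. Fourth order moment inequalities with a Hardy term on the half line are in \cite{EE}.

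When $n=2k+1$, Stirling's formula shows that the semiclassical value $(2\pi)^{-n}|B(0,1)|$ is only of order $k^{-1/2}S_{n,k}^{-p}$. So the Lieb-Thirring prediction is $S_{n,k}^{-p}$. Our main result is that it is asymptotically correct, even with the sharp Hardy term.

\begin{theorem}\label{th1}
Let $n=2k+1$. Then
\[
\lim_{k\to\infty}S_{n,k}^{p}L_{n,k}=\lim_{k\to\infty}S_{n,k}^{p}L^+_{n,k}=1 .
\]
Equivalently, if $P_k$ is the GJMS operator of the hyperbolic space $\B^n$, there are numbers $\kappa_k\to1$ such that for all $V\ge0$,
\[
N(P_k-c_k-V)\le\kappa_kS_{n,k}^{-p}\int_{\B^n}V^pdv .
\]
\end{theorem}

Our second result is an explicit bound in each dimension.

\begin{theorem}\label{th2}
Let $n=2k+1$ and $k\ge2$. Then
\[
S_{n,k}^{-p}\le L_{n,k}\le L^+_{n,k}\le 3S_{n,k}^{-p}.
\]
\end{theorem}

Both statements depend on the difference $n-2k$, and not only on $p$ being close to $1$. The test potentials of \cite{GGM} give the following.

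\begin{theorem}\label{th3}
Fix an integer $m\ge3$ and let $n=2k+m$. Then $S_{n,k}^pL_{n,k}\to\infty$ as $k\to\infty$.
\end{theorem}

For a metric $g$ conformal to the round metric on $\mathbb{S}^n$, let $\lambda_j(g)$ be the $j$-th eigenvalue of its GJMS operator of order $2k$. The conformal eigenvalues
\[
\Lambda_j=\inf_g\lambda_j(g)\,\mathrm{Vol}(g)^{2k/n}
\]
are studied in \cite{HPP}. We find that $j$ disjoint round spheres are asymptotically optimal for all $j$ at once.

\begin{corollary}\label{cor}
Let $n=2k+1$ and $k\ge2$. Then
\[
\kappa_k^{-1}j^{2k/n}S_{n,k}\le\Lambda_j\le j^{2k/n}S_{n,k}\qquad\text{for all }j\ge1,
\]
where $\kappa_k\le3$ and $\kappa_k\to1$ as $k\to\infty$.
\end{corollary}

\begin{remark}
We do not prove the equality $L^+_{2k+1,k}=S_{2k+1,k}^{-p}$ for any fixed $k$, and our proof of Theorem \ref{th1} gives no rate of convergence. The case $n=2k+2$ is not treated here.
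\end{remark}

The proofs estimate the density of the eigenfunctions pointwise. The starting point, Lemma \ref{point}, is a form of Maz'ya's positivity of $(-\Delta)^k$ with the fundamental solution as weight \cite{M2}. It is also a real analogue of the inequality for the Sarason function in complete Nevanlinna-Pick spaces \cite{AHMR}. Combined with Rellich's inequality and a Green's function computed in \cite{LY2}, it gives Theorem \ref{th2}, with a factor that tends to $2$.

Two further facts remove this factor. A Tauberian lemma, independent of the dimension, shows that only $e^{o(n)}$ eigenfunctions matter at a given place and scale. Concentration of measure then shows that so few functions can be large only on a set of essentially the volume of one Sobolev extremal.

Section 2 collects the facts on kernels and Green's functions that we need. Theorem \ref{th2} is proved in Section 3. Section 4 contains the Tauberian and concentration lemmas, which are used in Section 5 to prove Theorem \ref{th1}. Theorem \ref{th3} and Corollary \ref{cor} are proved in Section 6.

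\section{Notations and preliminaries}

Functions are real valued, and $B(x,r)$ is a closed Euclidean ball. Until Section 6 we assume $n=2k+1$ and $k\ge2$, so that $\frac1p+\frac1n=1$. The kernel of $(-\Delta)^{-k}$ is then
\[
\frac1{\gamma|x-y|},\qquad \gamma=(4\pi)^k\Gamma(k).
\]

\subsection{Positive definite kernels}
We write $\mathcal K\succeq\mathcal K'$ if $\mathcal K-\mathcal K'$ is positive semidefinite. By Schur's theorem, such an inequality may be multiplied pointwise by any kernel $\succeq0$. Gaussians $e^{-\tau|x-y|^2}$ are $\succeq0$, and so is their mixture $|x-y|^{-1}$. Likewise $(a+a')^{-s}\succeq0$ on $(0,\infty)$ for $s>0$.

Singular kernels will be tested only on bounded functions of compact support. The singularities that occur are locally integrable, which justifies the interchanges of sums and integrals below. We shall use the expansion
\begin{equation}\label{binom}
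(1-t)^{-1/2}=\sum_{j\ge0}\alpha_jt^j,\qquad \alpha_0=1,\quad 0<\alpha_j\le1 .
\end{equation}

\begin{lemma}\label{cnd}
Let $b\in\R^n$, $\eta\ge0$ and $h(Y)=\sqrt{|Y-b|^2+\eta^2}-\eta/\sqrt2$. Then
\[
h(Y)+h(Y')\succeq|Y-Y'| .
\]
\end{lemma}

\begin{proof}
Put $g=e^{-\tau|Y-b|^2}$, $g'=e^{-\tau|Y'-b|^2}$ and $\theta=e^{-\tau\eta^2}$. Since
\[
\sqrt s=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\tau s})\tau^{-3/2}d\tau,
\]
the difference of the two sides is the integral, against $\frac1{2\sqrt\pi}\tau^{-3/2}d\tau$, of
\[
(g-\theta)(g'-\theta)+gg'\big(e^{2\tau(Y-b)\cdot(Y'-b)}-1\big)\succeq0. \qedhere
\]
\end{proof}

\subsection{GJMS operators and a Green's function}
The hyperbolic space $\B^n$ is the open unit ball with the metric $\varpi^2|dx|^2$, where $\varpi=2/(1-|x|^2)$. Its volume element is $dv=\varpi^ndx$, and its distance $\rho$ satisfies
\begin{equation}\label{dist}
2\sinh\frac\rho2=|x-y|\sqrt{\varpi(x)\varpi(y)},\qquad
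\cosh^2\frac\rho2=\frac{1-2x\cdot y+|x|^2|y|^2}{(1-|x|^2)(1-|y|^2)} .
\end{equation}
The operator $T=-\Delta_{\mathbb H}-\frac{(n-1)^2}4$ has continuous spectrum $[0,\infty)$. Set
\[
P_k=\prod_{j=1}^k\Big(T+\big(j-\tfrac12\big)^2\Big),\qquad Q_k=\prod_{j=0}^{k-1}(T+j^2).
\]
Conformal covariance gives
\begin{equation}\label{cov}
\int_{\B^n}uP_ku\,dv=\int|\nabla^k(\varpi^{1/2}u)|^2dx,\qquad u\in C_0^\infty(\B^n).
\end{equation}
The same identity holds in the half space model, with $1/x_1$ in place of $\varpi$ (see \cite{LY1,LY2}). Hence $L^+_{n,k}$ is also the best constant in $N(P_k-c_k-V)\le L^+_{n,k}\int V^pdv$.

Lu and Yang \cite[Lemma 4.2 and (4.14)]{LY2} proved that the Green's function of $Q_k$ is
\begin{equation}\label{green}
Q_k^{-1}(x,y)=\frac{\Theta_0(x,y)}{2\gamma\sinh\frac\rho2},\qquad \Theta_0=\Big(\cosh\frac\rho2\Big)^{2-n}.
\end{equation}
They used the bound $\Theta_0\le1$. We need in addition that
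\[
\Theta_0\succeq0 .
\]
This follows from (\ref{dist}) and the Gegenbauer expansion
\[
(1-2x\cdot y+|x|^2|y|^2)^{-\frac{n-2}2}=\sum_{j\ge0}|x|^j|y|^j\,C_j^{\frac{n-2}2}\Big(\frac{x\cdot y}{|x||y|}\Big),
\]
whose terms are $\succeq0$ by the addition theorem for spherical harmonics on $\mathbb{S}^{n-1}$.

\subsection{Two classical inequalities}
From now on $(\Omega,\Theta)$ is either $(\R^n,1)$ or $(\B^n,\Theta_0)$. For $W\ge0$, let $K_{W,\Theta}$ be the operator on $L^2(\Omega,dx)$ with kernel
\[
\sqrt{W(x)}\,\frac{\Theta(x,y)}{|x-y|}\,\sqrt{W(y)} .
\]
The dual form of (\ref{sob}) is the Hardy-Littlewood-Sobolev inequality
\begin{equation}\label{hls}
\|K_{W,1}\|\le C_n\|W\|_p,\qquad C_n=\gamma/S_{n,k}.
\end{equation}
Rellich's inequality (see \cite{Ya}) states that
\[
\int\frac{u^2}{|x|^{2k}}dx\le4^{-k}\frac{\Gamma(\frac{n-2k}4)^2}{\Gamma(\frac{n+2k}4)^2}\int|\nabla^ku|^2dx .
\]
Its dual form is, for every $y\in\R^n$,
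\begin{equation}\label{rel}
\|K_{|\cdot-y|^{-2k},1}\|\le A_n:=\pi^k\,\frac{\Gamma(k)\Gamma(\frac14)^2}{\Gamma(k+\frac14)^2}.
\end{equation}

\begin{lemma}\label{const}
Let $b_k=3\sqrt k\,(1+\frac1{4k})^{3/2}$. Then
\[
|B(0,1/\sqrt2)|\le C_n^n\qquad\text{and}\qquad 2^{-k}A_n\le b_kC_n^n .
\]
\end{lemma}

\begin{proof}
Transport (\ref{hls}) to $\mathbb{S}^n$ and test it on constants. This shows that $C_n\omega_n^{-1/n}$ is at least the mean of $|x-y|^{-1}$ over $\mathbb{S}^n\times\mathbb{S}^n$. By Jensen's inequality that mean is at least $1/\sqrt2$. Thus $C_n^n\ge2^{-n/2}\omega_n$, and the first claim follows from $\omega_n\ge|B(0,1)|$.

Log-convexity of $\Gamma$ gives $\Gamma(k+1)\le(k+\frac14)^{3/4}\Gamma(k+\frac14)$. Since $\omega_n=2\pi^{k+1}/k!$, we get
\[
\frac{2^{-k}A_n}{C_n^n}\le\frac{\sqrt2\,\Gamma(\frac14)^2}{2\pi}\cdot\frac{(k+\frac14)^{3/2}}{k}.
\]
The first factor on the right is less than $2.96$.
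\end{proof}

\section{A pointwise bound for the density of eigenfunctions: Proof of Theorem \ref{th2}}

We write
\[
Y_z(y)=\frac{y-z}{|y-z|^2},\qquad\text{so that}\qquad |Y_z(x)-Y_z(y)|=\frac{|x-y|}{|x-z||y-z|}.
\]

\begin{lemma}\label{point}
Let $f$ be bounded with compact support in $\Omega$, and let
\[
u(x)=\int\frac{\Theta(x,y)}{|x-y|}f(y)\,dy.
\]
If $\sigma\ge|uf|$ and $\int\sigma\le1$, then for all $z\in\Omega$ and $b\in\R^n$,
\[
u(z)^4\le2\int|Y_z-b|^2\sigma\,dy .
\]
\end{lemma}

\begin{proof}
Since $\Theta\succeq0$ and $\Theta(z,z)=1$, we have $\Theta(x,y)\succeq\Theta(x,z)\Theta(y,z)$. Therefore
\begin{align*}
u(z)^2&\le\iint\frac{\Theta(x,y)}{|x-z||y-z|}f(x)f(y)\,dxdy\\
&=\iint\frac{\Theta(x,y)}{|x-y|}\,|Y_z(x)-Y_z(y)|\,f(x)f(y)\,dxdy .
\end{align*}
By Lemma \ref{cnd} and Schur's theorem, this is at most $2\int h(Y_z)uf\,dy$. For $\eta>0$,
\[
0\le h(Y)\le\frac{|Y-b|^2+\eta^2}{2\sqrt2\,\eta}.
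\]
Hence $u(z)^2\le(\sqrt2\eta)^{-1}\big(\int|Y_z-b|^2\sigma\,dy+\eta^2\big)$. Now minimize in $\eta$.
\end{proof}

The following notation is kept until the end of Section 5. Let $\cN(t,K)$ be the number of eigenvalues of $K$ greater than $t$. Let $W\ge0$ be bounded with compact support in $\Omega$, so that $K_{W,\Theta}$ is Hilbert-Schmidt. Assume that $N=\cN(1,K_{W,\Theta})\ge1$. Choose orthonormal eigenfunctions $\Psi=(\psi_1,\dots,\psi_N)$ with eigenvalues $\mu_j>1$, and set
\[
D=\mathrm{diag}(\mu_j^{-1}),\qquad
\Phi(x)=\int\frac{\Theta(x,y)}{|x-y|}\sqrt{W(y)}\,D\Psi(y)\,dy .
\]
Then $\Phi$ is bounded and continuous, and $\Psi=\sqrt W\Phi$. For $\xi\in\R^N$ put
\[
u_\xi=\xi\cdot\Phi,\qquad f_\xi=\sqrt W\,\xi\cdot D\Psi,\qquad
\sigma_\xi=\tfrac12(\xi\cdot\Psi)^2+\tfrac12(\xi\cdot D\Psi)^2 .
\]
The function $u_\xi$ is the potential of $f_\xi$ as in Lemma \ref{point}, and
\begin{equation}\label{sig}
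|u_\xi f_\xi|\le\sigma_\xi,\qquad\int\sigma_\xi\le|\xi|^2 .
\end{equation}
Where $\Phi(z)\ne0$, define
\[
\xi(z)=\frac{\Phi(z)}{|\Phi(z)|},\qquad\sigma^z=\sigma_{\xi(z)},\qquad\ell(z)=|\Phi(z)|^{-2}.
\]
Put $\sigma^z=0$ elsewhere. The number $\ell(z)$ is the natural length scale at $z$. Since $u_{\xi(z)}(z)=|\Phi(z)|$, Lemma \ref{point} with $b=0$ gives
\begin{equation}\label{dens}
|\Phi(z)|^4\le2\int\frac{\sigma^z(y)}{|y-z|^2}dy .
\end{equation}
Finally, $N=\int W|\Phi|^2\le\|W\|_p(\int|\Phi|^{2n})^{1/n}$. So for any $\theta>0$,
\begin{equation}\label{red}
\int|\Phi|^{2n}\le\theta\,C_n^nN\quad\Longrightarrow\quad N\le\theta^{1/2k}C_n^p\int W^p .
\end{equation}

\begin{lemma}\label{swap}
Let $w(z,y)\ge0$ be measurable, with $\|K_{w(\cdot,y),1}\|\le A$ for every $y$. Then
\[
\iint w(z,y)\,|\Phi(z)|^2\sigma^z(y)\,dydz\le AN .
\]
\end{lemma}

\begin{proof}
Since $0\le\Theta\le1$, we also have $\|K_{w(\cdot,y),\Theta}\|\le A$. By duality and the Cauchy-Schwarz inequality for the kernel $\Theta/|x-y|$,
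\[
\int w(z,y)u_\xi(z)^2dz\le A\int u_\xi f_\xi\le A|\xi|^2 .
\]
Now observe that
\[
|\Phi(z)|^2\sigma^z(y)=\tfrac12u_{\Psi(y)}(z)^2+\tfrac12u_{D\Psi(y)}(z)^2 .
\]
The integral in $z$ is therefore at most $A|\Psi(y)|^2$, and $\int|\Psi|^2=N$.
\end{proof}

In particular, by (\ref{rel}),
\begin{equation}\label{mom}
\int|\Phi(z)|^2\int\frac{\sigma^z(y)}{|y-z|^{2k}}\,dy\,dz\le A_nN .
\end{equation}

\begin{lemma}\label{three}
For both choices of $\Theta$, we have $\cN(1,K_{W,\Theta})\le3C_n^p\int W^p$.
\end{lemma}

\begin{proof}
By (\ref{dens}) and H\"older's inequality,
\[
|\Phi(z)|^{2n}=|\Phi(z)|^{2+4k}\le2^k|\Phi(z)|^2\int\frac{\sigma^z(y)}{|y-z|^{2k}}dy .
\]
Thus (\ref{mom}) and Lemma \ref{const} give $\int|\Phi|^{2n}\le4^kb_kC_n^nN$. Since $b_2=(3/2)^4$ and $b_{k+1}/b_k<9/4$, we have $4^kb_k\le3^{2k}$. It remains to apply (\ref{red}).
\end{proof}

\begin{lemma}\label{BS}
Let $V\ge0$ be bounded with compact support in $\B^n$, and put $W=\gamma^{-1}\varpi^{2k}V$. Then $C_n^p\int W^pdx=S_{n,k}^{-p}\int V^pdv$, and
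\begin{align}
N(P_k-c_k-V)&\le\cN(1,K_{W,\Theta_0}),\label{bs1}\\
N(P_k-c_k-V)&\le\cN\big(1,K_{W,1}+k^{-1}K_{W,\Theta_0}\big).\label{bs2}
\end{align}
\end{lemma}

\begin{proof}
The identity follows from $2kp=n$. Regard $P_k$ and $Q_k$ as polynomials in $t>0$. As in \cite{LY2},
\[
P_k-c_k\ge t\prod_{j=1}^{k-1}\big(t+(j+\tfrac12)^2\big)\ge Q_k .
\]
The first of these inequalities also yields
\begin{align*}
Q_k\Big(\frac1{P_k-c_k}-\frac1{P_k}\Big)&=\frac{c_k}{P_k}\cdot\frac{Q_k}{P_k-c_k}
\le\prod_{j=1}^{k-1}\frac{(j-\frac12)^2}{t+(j-\frac12)^2}\cdot\frac{t+j^2}{t+(j+\frac12)^2}\\
&\le\prod_{j=1}^{k-1}\frac{j^2}{(j+\frac12)^2}\le\frac1k .
\end{align*}
By the spectral theorem, the form of $(P_k-c_k)^{-1}$ is thus bounded both by $Q_k^{-1}$ and by $P_k^{-1}+k^{-1}Q_k^{-1}$.

Identify $L^2(dv)$ with $L^2(dx)$ by multiplication by $\varpi^{n/2}$. By (\ref{dist}) and (\ref{green}), $\sqrt VQ_k^{-1}\sqrt V$ becomes $K_{W,\Theta_0}$. By (\ref{cov}) and the formula
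\[
\langle g,P_k^{-1}g\rangle=\sup_{u\in C_0^\infty}\big(2\langle g,u\rangle-\langle u,P_ku\rangle\big),
\]
the operator $\sqrt VP_k^{-1}\sqrt V$ is at most $K_{W,1}$.

Finally, if $\langle u,(P_k-c_k)u\rangle<\|\sqrt Vu\|^2$, then
\[
\langle Vu,(P_k-c_k)^{-1}Vu\rangle\ge2\langle Vu,u\rangle-\langle u,(P_k-c_k)u\rangle>\|\sqrt Vu\|^2 .
\]
Both inequalities now follow from the min-max principle.
\end{proof}

\textbf{Proof of Theorem \ref{th2}}. A finite dimensional space on which the form of $P_k-c_k-V$ is negative definite keeps this property when $V$ is replaced by a suitable bounded truncation of compact support. So it is enough to consider such $V$. The theorem then follows from (\ref{triv}), (\ref{bs1}) and Lemma \ref{three}. \qed

\section{Riesz potentials in high dimensions}

In this section $\Theta=1$. For a bounded function $f$ of compact support on $\R^n$, put
\[
u(z,\eta)=\int\frac{f(y)\,dy}{\sqrt{|y-z|^2+\eta^2}},\qquad u(z)=u(z,0).
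\]
The first lemma is the main step. It allows the dimension to vary along the sequence.

\begin{lemma}\label{taub}
Let $f_i$ be bounded with compact support on $\R^{n_i}$, $n_i\ge3$, and let $u_i$ be its potential. Suppose that
\[
\int(1+|y|^{-2})|u_if_i|\,dy\le M\quad\text{for all }i,
\]
and that $u_i(0,\eta)\to0$ for every $\eta>0$. Then $u_i(0)\to0$.
\end{lemma}

\begin{proof}
We drop the index $i$ when no limit is involved. Write $Y=y/|y|^2$ and $a=|Y|^2$, and use primes for a second variable. Let $\nu$ be the image of the signed measure $|y|^{-1}f(y)dy$ under $y\mapsto Y$, so that $u(0)=\int d\nu$. Set
\[
\langle\mathcal K\rangle=\iint\mathcal K\,d\nu\,d\nu,\qquad G=\frac1{|Y-Y'|},\qquad G_0=\frac1{\sqrt{a+a'}} .
\]
For a function $m$ of $Y$ with $|m|\le C(1+a)$, we have
\begin{equation}\label{mult}
\langle G\,(m+m')\rangle=2\int m(Y)\,uf\,dy .
\end{equation}
By (\ref{binom}),
\begin{equation}\label{exp}
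G=G_0+\sum_{j\ge1}\alpha_j\frac{(2Y\cdot Y')^j}{(a+a')^{j+1/2}}\succeq G_0 .
\end{equation}

\emph{Step 1: reduction to a fixed Hilbert space.} Let
\[
F(\tau)=\int e^{-\tau a}d\nu,\qquad \mathcal H=L^2\big((0,\infty),(\pi\tau)^{-1/2}d\tau\big).
\]
Then $\|F\|_{\mathcal H}^2=\langle G_0\rangle\le\langle G\rangle\le M$. Moreover,
\[
u(0,\eta)=\int(1+\eta^2a)^{-1/2}d\nu=\eta^{-1}\big(F,e^{-\tau/\eta^2}\big)_{\mathcal H}.
\]
The exponentials span a dense subspace of $\mathcal H$, by uniqueness of the Laplace transform. Hence $F_i\to0$ weakly in $\mathcal H$.

\emph{Step 2: local strong convergence.} We claim that
\begin{equation}\label{strong}
\|F_i1_{(0,1)}\|_{\mathcal H}\to0 .
\end{equation}
Fix $\delta>0$. Put $\chi=e^{-\delta|Y|}$ and $F^\delta(\tau)=\int e^{-\tau a}\chi\,d\nu$. Lemma \ref{cnd} with $b=0$ and $\eta=0$ gives $G\,(|Y|+|Y'|)\succeq1\succeq0$. Consequently
\[
G\,(1-\chi\chi')=\int_0^\delta e^{-s|Y|}e^{-s|Y'|}\,G\,(|Y|+|Y'|)\,ds\succeq0 .
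\]
Since $(1-\chi)(1-\chi')=(1-\chi)+(1-\chi')-(1-\chi\chi')$, we deduce from (\ref{exp}) and (\ref{mult}) that
\begin{equation}\label{tail}
\|F-F^\delta\|_{\mathcal H}^2\le\langle G\,(1-\chi)(1-\chi')\rangle\le2\delta\int|y|^{-1}|uf|\,dy\le\delta M .
\end{equation}
On the other hand, the subordination formula for $e^{-\delta\sqrt a}$ gives
\[
F^\delta(\tau)=\int_0^\infty q(t)F(\tau+t)\,dt,\qquad q(t)=\frac{\delta}{2\sqrt\pi}\,t^{-3/2}e^{-\delta^2/4t}.
\]
As $\int q(t)^2\sqrt{1+t}\,dt<\infty$, the functionals $F\mapsto F^\delta(\tau)$ are bounded on $\mathcal H$, uniformly for $0<\tau<1$. Step 1 and dominated convergence show that $\|F_i^\delta1_{(0,1)}\|_{\mathcal H}\to0$. Letting $\delta\to0$ in (\ref{tail}) proves (\ref{strong}).

\emph{Step 3: the value at the origin.} Fix $\Lambda>0$. We use
\begin{equation}\label{stiel}
\frac1{\sqrt a+\Lambda}=\int_0^\infty\frac{d\beta(t)}{a+t},\qquad d\beta(t)=\frac{\sqrt t\,dt}{\pi(t+\Lambda^2)}.
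\end{equation}
Put $m(a)=a/(\sqrt a+\Lambda)$. Then $m=\int m_t\,d\beta(t)$, where $m_t(a)=a/(a+t)$. We compute
\begin{align*}
\frac{m_t(a)+m_t(a')}{a+a'}&=\frac1{(a+t)(a'+t)}\Big(t+\frac{2aa'}{a+a'}\Big)\succeq0,\\
m_t(a)+m_t(a')-m_t(a+a')&=\int_0^\infty(1-e^{-\tau a})(1-e^{-\tau a'})\,te^{-t\tau}d\tau\succeq0 .
\end{align*}
(The first is an instance of a theorem of Kwong \cite{Kw}.) Both properties pass to $m$. By the first, each term with $j\ge1$ in (\ref{exp}) remains $\succeq0$ after multiplication by $m+m'$. Using the second as well, we obtain
\[
G\,(m+m')\succeq G_0\,(m+m')\succeq G_0\,m(a+a')=1-\frac{\Lambda}{\sqrt{a+a'}+\Lambda}.
\]
By (\ref{stiel}), the last fraction equals $\int_0^\infty e^{-\tau(a+a')}w(\tau)d\tau$, where
\[
0\le w(\tau)=\Lambda\int_0^\infty e^{-t\tau}d\beta(t)\le(\pi\tau)^{-1/2}\min\Big\{\Lambda,\frac1{2\Lambda\tau}\Big\}.
\]
Since $0\le m\le a/\Lambda$, it follows from (\ref{mult}) that
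\[
u(0)^2\le\frac{2M}\Lambda+\int_0^\infty wF^2d\tau\le\frac{5M}{2\Lambda}+\Lambda\|F1_{(0,1)}\|_{\mathcal H}^2 .
\]
Let $i\to\infty$, using (\ref{strong}), and then let $\Lambda\to\infty$.
\end{proof}

Put $J=\lfloor\sqrt n\rfloor$ and $d_n=(n+2)^J$. Note that $\log d_n=o(n)$.

\begin{lemma}\label{codim}
In each dimension there is a family of at most $d_n$ linear functionals of $f$ with the following property. For every $M$ there are numbers $\delta_n\to0$ such that $|u(z)|\le\delta_n$ whenever these functionals vanish on $f$, $|z|\le4$, and
\[
\int(1+|y-z|^{-2})|uf|\,dy\le M .
\]
\end{lemma}

\begin{proof}
Define
\[
X(z,\eta)=\frac{(2z,\,|z|^2+\eta^2-1)}{1+|z|^2+\eta^2}\in\R^{n+1},\qquad X(y)=X(y,0)\in\mathbb{S}^n.
\]
Direct calculation gives
\[
|y-z|^2+\eta^2=\tfrac12(1+|y|^2)(1+|z|^2+\eta^2)\big(1-X(y)\cdot X(z,\eta)\big).
\]
For $|z|\le4$ we also have $|X(z,\eta)|^2\le\theta_\eta:=1-4\eta^2(17+\eta^2)^{-2}$. Consider the tensors
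\[
I_j=\int(1+|y|^2)^{-1/2}X(y)^{\otimes j}f(y)\,dy .
\]
By (\ref{binom}),
\[
\int uf=\sqrt2\sum_j\alpha_j|I_j|^2,\qquad
|u(z,\eta)|\le\sqrt2\sum_j\alpha_j|I_j|\,\theta_\eta^{j/2}.
\]
Our functionals are the components of $I_0,\dots,I_{J-1}$. If they vanish, the Cauchy-Schwarz inequality yields
\[
u(z,\eta)^2\le\frac{\sqrt2\,M\theta_\eta^{J}}{1-\theta_\eta}.
\]
For each $\eta>0$ this tends to $0$ as $n\to\infty$. A sequence of counterexamples to the lemma, translated so that $z=0$, would therefore contradict Lemma \ref{taub}.
\end{proof}

The last lemma provides a good choice of the vector $b$ in Lemma \ref{point}.

\begin{lemma}\label{conc}
Let $0<R<R_1$, and let $n$ be large in terms of $R$ and $R_1$. Let $\nu\ge0$ be a function on $\R^n$ with $\int\nu\le d_n$, and let $F\subset B(0,4)$ be measurable with $|F|\ge|B(0,R_1)|$. Then there are $z\in F$ and $b\in\R^n$ such that
\[
\int|Y_z-b|^2\sigma\,dy<\frac1{4R^2}\qquad\text{whenever }0\le\sigma\le\nu\text{ and }\int\sigma\le1 .
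\]
\end{lemma}

\begin{proof}
Choose $R<R'<R''<R_1$, and define $\theta>0$ by $R_1e^{-16\theta}=R''$. Choose $0<\delta\le R'/2$ with
\begin{equation}\label{delta}
\frac1{4R'^2}+\frac\delta{R'^3}<\frac1{4R^2}.
\end{equation}
Let $c$ be a maximum point on $\R^n$ of
\[
Z(c)=\int_Fe^{-\theta n|z-c|^2}dz,
\]
and let $\mathbb P$ be the probability measure $Z(c)^{-1}1_Fe^{-\theta n|z-c|^2}dz$.

We have $Z(c)\ge Z(0)\ge|B(0,R'')|$, so the density of $\mathbb P$ is at most $|B(0,R'')|^{-1}$. Hence, for all $y$ and $0<j<n$,
\begin{equation}\label{small}
\mathbb P(|z-c|<R')\le\Big(\frac{R'}{R''}\Big)^n,\qquad
\int\frac{d\mathbb P(z)}{|y-z|^{j}}\le\frac n{n-j}\,(R'')^{-j}.
\end{equation}
For a unit vector $v$, the inequality $Z(c+\delta v)\le Z(c)$ reads
\[
\int e^{2\theta n\delta\,v\cdot(z-c)}d\mathbb P\le e^{\theta n\delta^2}.
\]
By Markov's inequality, the set $E_y=\{z:(z-c)\cdot(y-c)>\delta|y-c|\}$ therefore satisfies
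\begin{equation}\label{cap}
\mathbb P(E_y)\le e^{-\theta n\delta^2}\qquad\text{for every }y .
\end{equation}

For $|z-c|\ge R'$ take $b=(c-z)/(2|z-c|^2)$. Expanding the square gives
\[
|Y_z(y)-b|^2=\frac1{4|z-c|^2}+\frac{(z-c)\cdot(y-c)}{|z-c|^2|y-z|^2}.
\]
If $z\notin E_y$, then $|y-z|^2\ge|y-c||z-c|$, because $\delta\le|z-c|/2$. The last term is then at most $\delta/R'^3$. In all cases it is at most
\[
g(y,z)=\frac1{R'|y-z|}+\frac1{|y-z|^2}.
\]
Thus, for every admissible $\sigma$,
\[
\int|Y_z-b|^2\sigma\,dy\le\frac1{4R'^2}+\frac\delta{R'^3}+\mathcal E(z),\qquad
\mathcal E(z)=\int1_{E_y}(z)g(y,z)\nu(y)\,dy .
\]
By (\ref{small}), (\ref{cap}) and the Cauchy-Schwarz inequality in $z$,
\[
\int\mathcal E\,d\mathbb P\le C(R',R'')\,d_n\,e^{-\theta n\delta^2/2}\to0 .
\]
For large $n$ we can therefore find $z\in F$ with $|z-c|\ge R'$ and with $\mathcal E(z)$ less than the gap in (\ref{delta}).
\end{proof}

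\section{A local volume estimate: Proof of Theorem \ref{th1}}

We return to the notation of Section 3, with $(\Omega,\Theta)=(\R^n,1)$. Let $\mathcal R$ be the set of points $z$ such that $\Phi(z)\ne0$ and
\begin{equation}\label{reg}
\int\frac{\sigma^z(y)}{|y-z|^{2k}}dy\le2^k\ell(z)^{-2k}.
\end{equation}
Since $|\Phi|^{2n}=|\Phi|^2\ell^{-2k}$, it follows from (\ref{mom}) and Lemma \ref{const} that
\begin{equation}\label{irreg}
\int_{\R^n\setminus\mathcal R}|\Phi|^{2n}\le2^{-k}A_nN\le b_kC_n^nN .
\end{equation}
On $\mathcal R$ we have a local bound which does not involve $N$.

\begin{lemma}\label{local}
Let $0<\e<1$, and let $n$ be large in terms of $\e$ only. For $y_0\in\R^n$ and $r>0$, put
\[
F=\{z\in\mathcal R\cap B(y_0,2r):\ r/2\le\ell(z)\le4r\}.
\]
Then $\int_F|\Phi|^{2n}\le e^{4\e n}C_n^n$.
\end{lemma}

\begin{proof}
Cover $[r/2,4r]$ by at most $1+3/\e$ intervals $[e^{-\e}r',r']$ with $r'\ge r/2$. Replacing $W(x)$ by $r'^{2k}W(y_0+r'x)$ replaces $\Phi(x)$ by $\sqrt{r'}\,\Phi(y_0+r'x)$. This preserves (\ref{reg}) and the measure $|\Phi|^{2n}dx$, and it divides $\ell$ by $r'$. So it suffices to prove that
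\[
F'=\{z\in\mathcal R\cap B(0,4):\ e^{-\e}\le\ell(z)\le1\}
\]
satisfies
\begin{equation}\label{vol}
|F'|\le2e^{2\e n}|B(0,1/\sqrt2)| .
\end{equation}
Indeed, $|\Phi|^{2n}=\ell^{-n}\le e^{\e n}$ on $F'$, and Lemma \ref{const} then gives the result for large $n$.

Let $E\subset\R^N$ be the orthogonal complement of the space of those $\xi$ for which the functionals of Lemma \ref{codim} vanish on $f_\xi$. Then $\dim E\le d_n$. Put $\nu=\sum_i\sigma_{\xi_i}$, where $(\xi_i)$ is an orthonormal basis of $E$. We have
\[
\int\nu\le d_n,\qquad\sigma_\xi\le\nu\quad\text{for }\xi\in E,\ |\xi|\le1 .
\]
Let $F_0$ be the set of $z$ with $\int_{B(z,1/2)}|y-z|^{-2}\nu(y)dy>1$. By Chebyshev's inequality, for large $n$,
\[
|F_0|\le\frac{4n}{n-2}\,d_n\,|B(0,1/2)|\le|B(0,1/\sqrt2)| .
\]

Take $z\in F'\setminus F_0$ and write $\xi(z)=\xi'+\xi''$ with $\xi'\in E$ and $\xi''\perp E$. By (\ref{reg}) and H\"older's inequality, $\int|y-z|^{-2}\sigma^zdy\le2e^2$. Since $z\notin F_0$, we also have $\int|y-z|^{-2}\sigma_{\xi'}dy\le5$. As $\sigma_{\xi''}\le2\sigma^z+2\sigma_{\xi'}$, it follows from (\ref{sig}) that
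\[
\int(1+|y-z|^{-2})|u_{\xi''}f_{\xi''}|\,dy\le41 .
\]
Lemma \ref{codim} gives $|u_{\xi''}(z)|\le\delta_n$. Hence, for large $n$,
\[
u_{\xi'}(z)\ge|\Phi(z)|-\delta_n\ge1-\delta_n\ge e^{-\e/2}.
\]
By Lemma \ref{point}, for every $b\in\R^n$,
\[
\int|Y_z-b|^2\sigma_{\xi'}\,dy\ge\frac{e^{-2\e}}2=\frac1{4R^2},\qquad R=\frac{e^\e}{\sqrt2}.
\]
Such a lower bound holds at every $z\in F'\setminus F_0$, with some $\sigma_{\xi'}\le\nu$ of mass at most $1$. Lemma \ref{conc}, with $R_1=e^{2\e}/\sqrt2$, therefore forces $|F'\setminus F_0|<|B(0,R_1)|$. This proves (\ref{vol}).
\end{proof}

The next lemma lets us add up all scales without loss.

\begin{lemma}\label{annuli}
Let $w\ge0$ and $y\in\R^n$. If $\int_{r\le|z-y|<2r}w^pdz\le\mathcal V$ for every $r>0$, then $\|K_{w,1}\|\le23\,C_n\mathcal V^{1/p}$.
\end{lemma}

\begin{proof}
Let $w_i$ be the restriction of $w$ to $\{2^i\le|z-y|<2^{i+1}\}$, and let $K_{ij}$ be the corresponding blocks of $K_{w,1}$. By (\ref{hls}) and the Cauchy-Schwarz inequality, $\|K_{ij}\|\le C_n\mathcal V^{1/p}$ for all $i,j$.

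H\"older's inequality and Lemma \ref{const} give $\int w_i\le2^{i+1}\sqrt2\,C_n\mathcal V^{1/p}$. For $j\ge i+2$ the two annuli are at distance at least $2^{j-1}$. Hence
\[
\|K_{ij}\|\le2^{1-j}\Big(\int w_i\int w_j\Big)^{1/2}\le4\sqrt2\;2^{-(j-i)/2}C_n\mathcal V^{1/p}.
\]
The claim follows from Schur's test, since $3+8\sqrt2\sum_{d\ge2}2^{-d/2}<23$.
\end{proof}

\begin{lemma}\label{euclid}
There are numbers $\kappa_k'\to1$ such that
\[
\cN(1,K_{W,1})\le\kappa'_kC_n^p\int W^p
\]
for every bounded $W\ge0$ of compact support.
\end{lemma}

\begin{proof}
Let $k\ge5$, $z\in\mathcal R$ and $\ell=\ell(z)$. By (\ref{dens}),
\[
\int|y-z|^{-2}\sigma^z\,dy\ge\tfrac12\ell^{-2}.
\]
The region $|y-z|>2\ell$ contributes at most $\frac14\ell^{-2}$ to this integral. By (\ref{reg}), the region $|y-z|<\ell/2$ contributes at most
\[
(\ell/2)^{2k-2}\,2^k\ell^{-2k}\le\tfrac18\ell^{-2}.
\]
On the remaining region $|y-z|^{-2}\le4\ell^{-2}$. It follows that
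\begin{equation}\label{mid}
\int_{\ell/2\le|y-z|\le2\ell}\sigma^z(y)\,dy\ge\frac1{32}.
\end{equation}

Define
\[
w(z,y)=|\Phi(z)|^{2n-2}\,1_{\mathcal R}(z)\,1_{\{\ell(z)/2\le|y-z|\le2\ell(z)\}}.
\]
If $w(z,y)\ne0$ and $r\le|z-y|<2r$, then $r/2\le\ell(z)\le4r$ and $w^p=|\Phi|^{2n}$. Fix $0<\e<1$. For large $n$, Lemmas \ref{local} and \ref{annuli} give
\[
\|K_{w(\cdot,y),1}\|\le23\,e^{4\e n}C_n^n\qquad\text{for every }y .
\]
By (\ref{mid}) and Lemma \ref{swap},
\[
\int_{\mathcal R}|\Phi|^{2n}\le32\iint w(z,y)|\Phi(z)|^2\sigma^z(y)\,dydz\le736\,e^{4\e n}C_n^nN .
\]
Together with (\ref{irreg}) and (\ref{red}), this yields
\[
N\le\big(b_k+736\,e^{4\e n}\big)^{1/2k}C_n^p\int W^p .
\]
The first factor tends to $e^{4\e}$ as $k\to\infty$, and $\e$ is arbitrary.
\end{proof}

\textbf{Proof of Theorem \ref{th1}}. As before, we may assume that $V$ is bounded with compact support in $\B^n$. Let $W$ be as in Lemma \ref{BS}, and put $\delta=k^{-1/2}$. By (\ref{bs2}) and the min-max principle,
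\[
N(P_k-c_k-V)\le\cN(1-\delta,K_{W,1})+\cN(k\delta,K_{W,\Theta_0}).
\]
Apply Lemma \ref{euclid} to $W/(1-\delta)$ and Lemma \ref{three} to $W/(k\delta)$. This gives
\[
S_{n,k}^pL^+_{n,k}\le\kappa_k'\,(1-k^{-1/2})^{-p}+3k^{-p/2}.
\]
The right side tends to $1$. In view of (\ref{triv}), the proof is complete. \qed

\section{Conformal eigenvalues of spheres: Proof of Theorem \ref{th3} and Corollary \ref{cor}}

Write a conformal metric on $\mathbb{S}^n$ in stereographic coordinates as $g=e^{2\varphi}|dx|^2$. By conformal covariance, the numbers $\lambda_j(g)$ are the min-max values of
\[
\int_{\R^n}|\nabla^ku|^2dx\Big/\int_{\R^n}e^{2k\varphi}u^2dx .
\]
Apply (\ref{clr}) to $V=\lambda e^{2k\varphi}$ and let $\lambda$ decrease to $\lambda_j(g)$. For all $n>2k$ we obtain
\begin{equation}\label{conf}
j\le L_{n,k}\,\lambda_j(g)^p\,\mathrm{Vol}(g).
\end{equation}

\textbf{Proof of Theorem \ref{th3}}. On the round sphere, the spherical harmonics of degree $d$ have eigenvalue
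\[
e_d=\frac{\Gamma(d+\frac n2+k)}{\Gamma(d+\frac n2-k)},
\]
and $e_0^p\omega_n=S_{n,k}^p$. Let $N_d$ be the dimension of the space of harmonics of degree at most $d$. By (\ref{conf}),
\[
S_{n,k}^pL_{n,k}\ge N_d\Big(\frac{e_0}{e_d}\Big)^p=N_d\prod_{i=0}^{d-1}\Big(\frac{m/2+i}{n-m/2+i}\Big)^p .
\]
For fixed $d$ and $k\to\infty$, we have $N_d\sim n^d/d!$ and $n^{p-1}\to1$. So the right side tends to $\prod_{i<d}\frac{m/2+i}{1+i}$. When $m\ge3$, this product tends to infinity with $d$. \qed

\medskip

\textbf{Proof of Corollary \ref{cor}}. Take $\kappa_k=S_{n,k}^pL^+_{n,k}\ge1$. The lower bound follows from (\ref{conf}) and Theorems \ref{th1} and \ref{th2}.

For the upper bound, choose $u\in C_0^\infty(\R^n)$ with $\int u^{2n}=1$ and $\int|\nabla^ku|^2\le S_{n,k}+\e$. Let $u_1,\dots,u_j$ be translates of $u$ with disjoint supports, and set
\[
e^{2k\varphi}=\sum_{i=1}^ju_i^{2n-2}+\delta(1+|x|^2)^{-2k}.
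\]
This defines a smooth metric $g$ on $\mathbb{S}^n$. Testing on the span of the $u_i$ gives $\lambda_j(g)\le S_{n,k}+\e$, and $\mathrm{Vol}(g)\to j$ as $\delta\to0$. Since $\e$ is arbitrary, the corollary follows. \qed

\end{document}
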